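\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Global convergence of quantum generative adversarial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum generative adversarial networks (QuGANs) learn quantum states through a game between two parametrized circuits. The evidence that gradient training succeeds has been empirical, and on mixed states it is known to cycle. We prove that the original QuGAN, with its cost function, layered ansatz and gradient circuits, learns every labeled family of $n$-qubit mixed states from a random start. It suffices that the circuits are large enough and that the discriminator is restarted after each generator update. The last iterate is within trace distance $\varepsilon$ of the data after $O((n+\log\frac1\varepsilon)^2/\varepsilon)$ generator updates, whatever the ranks and spectra, and single-shot gradient estimates are enough. The depth and the total number of shots are polynomial in the dimension $d=2^n$. For infinitesimal steps and an optimal discriminator, we show that the worst-case error from the maximally mixed state is exactly $(d-1)/(d-1+e^{4t})$ at time $t$, and that no other discriminator does better.
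\end{abstract}
\maketitle

\section{Introduction}

A generative adversarial network \cite{Goodfellow} learns by competition. A discriminator is trained to tell real data from generated data, and a generator follows the gradient that the discriminator supplies. At equilibrium the generator reproduces the data. Whether training reaches this equilibrium is a separate question, because the game is not convex in the parameters that are updated.

Dallaire-Demers and Killoran \cite{DDK} and Lloyd and Weedbrook \cite{LW} carried this game over to quantum states. Reference \cite{DDK} defined QuGANs, gave circuits that measure their gradients, and proposed a layered ansatz. Its evidence for trainability was a simulation with two pure one-qubit states. Reference \cite{LW} identified the equilibrium using convexity in the space of density matrices. Later simulations succeeded on larger pure states \cite{Benedetti}, but obstacles also appeared. Braccia, Caruso and Banchi \cite{Braccia} found cycles for mixed targets, and Niu \emph{et al.} \cite{Niu} showed that alternating best responses can oscillate forever. Proposed remedies include optimistic updates \cite{Braccia}, swap-test discriminators \cite{Niu} and Wasserstein costs \cite{Chakrabarti,Kiani}. These works do not bound the time that gradient descent on the gate angles needs to reach the target.

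Rates are known when the players update density matrices directly. Matrix multiplicative weights reaches error $\varepsilon$ on average over $O(n/\varepsilon^2)$ rounds \cite{Du}, and an optimistic version needs $O(n/\varepsilon)$ rounds \cite{Vasconcelos}; see \cite{Su} for lower bounds on such methods. These results use the convexity that a circuit parametrization destroys. For games between circuits, a recent extragradient analysis gives approximate stationarity only \cite{Do}. Classical results on games with hidden convexity \cite{Flokas,Patel} use strict convexity, regularization or conditioning hypotheses. Reference \cite{Raj} lists efficient convergence to the fixed point of the quantum adversarial game as an open problem.

In this paper we prove global convergence, with a rate, for the conditional QuGAN of \cite{DDK} on arbitrary data. To our knowledge it is the first such guarantee for a quantum GAN in which both circuits are trained by gradients. Our one change to the procedure is that the discriminator returns to its initial angles in every round.

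Two earlier works are closest to ours. Reference \cite{Braccia} observed numerically that an imaginary-time update built from the Helstrom measurement converges quickly, and our generator follows a related evolution. You, Chakrabarti and Wu \cite{You} showed that an overparametrized eigensolver follows a Riemannian gradient flow when fixed Haar-random unitaries separate its trainable gates. We borrow their idea of proving that the tangent kernel is nearly isotropic. The main new ingredient is that training against a good discriminator tightens operator inequalities between the real and generated states, although successive discriminators do not commute.

Section \ref{sec:structure} states the result and solves the limit of infinitesimal steps. Sections \ref{sec:gen} and \ref{sec:disc} analyze finite steps of the generator and of the discriminator on the unitary group. Section \ref{sec:ansatz} shows that the layered ansatz carries out these steps, and Section \ref{sec:proof} combines the parts.

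\section{Convergence of QuGAN training}

\subsection{The structure of the game}\label{sec:structure}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. A Hermitian operator has positive and negative parts $X=X_+-X_-$.

\subsubsection{The circuits and the cost function}

The source supplies an unknown $n$-qubit state $\rho_\lambda$ for each of $\Lambda$ labels, where $\Lambda$ is a power of two. Put $d=2^n$. The generator $G$ acts on $n$ output qubits and $m$ further qubits, which hold its label and its bath. It prepares $\ket{\psi_\lambda}=G\ket{\lambda,0}$, whose marginal on the output is $\sigma_\lambda$. The discarded qubits provide the entropy, so we fix the noise input of \cite{DDK} to zero.

The discriminator $D$ acts on a copy of the label, on the data, and on $b$ ancillas prepared in $\ket0$. Its verdict is the value of $Z$ on one ancilla. Define
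\begin{equation}
A=\bra{0^b}D^\dagger ZD\ket{0^b},\qquad A_\lambda=\bra\lambda A\ket\lambda,\qquad
\Delta=\frac1\Lambda\sum_\lambda\ket\lambda\bra\lambda\otimes(\rho_\lambda-\sigma_\lambda).
\end{equation}
Then $\|A\|\le1$, and the cost function of \cite{DDK} is the probability of a correct verdict,
\begin{equation}
V=\tfrac12+\tfrac14\tr(A\Delta).
\end{equation}
The largest possible value of $\tr(A\Delta)$ is $\|\Delta\|_1$ \cite{Helstrom}. We call a Hermitian contraction $A$ \emph{$\delta$-optimal} if $\frac12\|\Delta\|_1-\frac12\tr(A\Delta)\le\delta$, and \emph{optimal} if this holds with $\delta=0$.

Both circuits use the ansatz of \cite{DDK}. Each layer has an $X$ rotation on every qubit, a $Z$ rotation on every qubit, and a $ZZ$ rotation on every neighboring pair of a chain. Every rotation has its own angle.

\subsubsection{The training algorithm}

One run of the gradient circuit of \cite{DDK} returns a sign whose mean is the derivative of $\langle Z\rangle$ with respect to a chosen angle. To estimate a derivative of $V$, we draw a uniform label and run this circuit once on generated data and, for a discriminator angle, once on real data. Different angles use independent labels and runs.

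All initial angles are independent and uniform in $[0,2\pi)$. A \emph{round} consists of three operations:
\begin{enumerate}
\item Return the discriminator to its initial angles.
\item Make $J$ steps of gradient ascent on $V$ in the discriminator angles.
\item Make one step of gradient descent on $V$ in the generator angles.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $0<\varepsilon,\beta<1$ and
\begin{equation}
K=\left\lceil\frac{100}{\varepsilon}\ln^2\frac{8d}{\varepsilon}\right\rceil .
\end{equation}
There are register sizes $m,b=O(n+\log\frac{\Lambda}{\varepsilon\beta})$, circuit depths and a number $J$ polynomial in $d,\Lambda,1/\varepsilon,1/\beta$, and two fixed learning rates, all depending only on $n,\Lambda,\varepsilon,\beta$, with the following property. For every family $\{\rho_\lambda\}$, with probability at least $1-\beta$, the generator after $K$ rounds satisfies $\frac12\|\rho_\lambda-\sigma_\lambda\|_1\le\varepsilon$ for all labels $\lambda$.
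\end{theorem}

The total cost cannot be polynomial in $n$ at this level of generality. The final angles are a classical description of the state, and finding one to small constant error takes $\Omega(d^2)$ copies in the worst case \cite{Haah}.

We will compare each update with a step on the unitary group. Each player maximizes a function
\begin{equation}\label{eq:f}
f(U)=\tr(HU^\dagger OU)
\end{equation}
with Hermitian contractions $H$ and $O$, or an average of such functions. For the discriminator, $O=Z$ and $H=\ket{0^b}\bra{0^b}\otimes\Delta$, so $f=4V-2$. For the generator we average over $O=A_\lambda\otimes1$ and $H=\ket{\lambda,0}\bra{\lambda,0}$, so $f=\mathrm{const}-4V$. The \emph{ideal step} of size $\zeta$ is the Riemannian gradient step \cite{Brockett,WK}
\begin{equation}\label{eq:ideal}
U\mapsto Ue^{\zeta\Omega},\qquad\Omega=[U^\dagger OU,H],
\end{equation}
with $\Omega$ averaged in the same way as $f$. The operator $\Omega$ is anti-Hermitian and traceless, and $\|\Omega\|\le2$.

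\subsubsection{The limit of an optimal discriminator}

Here and in Section \ref{sec:gen} there is a single label, so $\Delta=\rho-\sigma$. Let
\begin{equation}
T=\tfrac12\|\Delta\|_1,\qquad P=\frac{1-A}2,\qquad Q=\frac{1+A}2,\qquad p=\tr P\sigma,\qquad q=\tr Q\sigma=1-p.
\end{equation}
Since $T=\tr\Delta_+=\tr\Delta_-$, the discriminator is $\delta$-optimal exactly when
\begin{equation}\label{eq:opt}
\tr(P\Delta_+)+\tr(Q\Delta_-)\le\delta .
\end{equation}
Infinitesimal ideal steps of the generator give the flow
\begin{equation}\label{eq:flow}
\frac{d}{dt}\ket\psi=(A-\tr A\sigma)\ket\psi,\qquad\dot\sigma=-2\{P,\sigma\}+4p\sigma .
\end{equation}

If all operators commute, this is the multiplicative weights rule, and the relative entropy $S(\rho\|\sigma)$ falls at rate $2\tr A\Delta$. In general the solution involves a time-ordered exponential, whereas matrix multiplicative weights exponentiates a sum, and that identity fails. We track instead an inequality $\rho\le x\sigma$, which is a bound on the max-relative entropy \cite{Datta}.

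\begin{theorem}\label{thm:flow}
Consider an absolutely continuous solution of \eqref{eq:flow} driven by measurable Hermitian contractions $A_t$.

(a) If $A_t$ is optimal for almost every $t$ and $\rho\le\kappa\sigma_0$, then $T_t$ is nonincreasing and
\begin{equation}
T_t\le\frac{\kappa-1}{\kappa-1+e^{4t}} .
\end{equation}

(b) If $\sigma_0=1/d$ and $\rho$ is pure, then $T_t\ge(d-1)/(d-1+e^{4t})$ for every choice of $A_t$.
\end{theorem}

For $\sigma_0=1/d$ we may take $\kappa=d$ for every target, so the two parts determine the worst case exactly. Solutions as in (a) exist because the allowed velocities form a nonempty compact convex set that depends upper semicontinuously on $\ket\psi$ \cite{Filippov}.

\begin{proof}
(a) With $\delta=0$, Eq.~\eqref{eq:opt} gives $P\Delta_+=Q\Delta_-=0$. Hence $P\Delta=-\Delta_-$ and $P\Pi=\Pi$, where $\Pi$ projects onto the support of $\Delta_-$. For all $s$ we have $T_s\ge\tr\Pi_t(\sigma_s-\rho)$, with equality at $s=t$. The derivatives of the two sides therefore agree for almost every $t$, and
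\begin{equation}\label{eq:Tdot}
\dot T=\tr\Pi\dot\sigma=-4q\tr\Pi\sigma\le-4qT .
\end{equation}

Let $x_t=\kappa\exp(-4\int_0^tp)$ and $W=\rho-x\sigma$, so that $(x-1)\sigma=\Delta-W$. While $x>1$,
\begin{equation}
\dot W=2x\{P,\sigma\}=-\frac{2x}{x-1}\bigl(\{P,W\}+2\Delta_-\bigr).
\end{equation}
The homogeneous part of this linear equation propagates by maps $W\mapsto MWM^\dagger$, and the source term is negative semidefinite. Since $W_0\le0$, we get $\rho\le x_t\sigma_t$.

It follows that $\Delta\le(1-1/x)\rho$, so $T\le1-1/x$. Using \eqref{eq:Tdot} and $p+q=1$,
\begin{equation}
\frac{T_t}{1-T_t}\le x_tT_t\le\kappa T_0e^{-4t}\le(\kappa-1)e^{-4t}.
\end{equation}
If $x$ reaches $1$, then $T=0$ at that time and, by \eqref{eq:Tdot}, at all later times.

(b) We have $\sigma_t\propto Y_tY_t^\dagger$, where $\dot Y=AY$ and $Y_0=1$. The singular values of $Y_t$ lie in $[e^{-t},e^t]$. So the largest eigenvalue of $\sigma_t$ is at most $e^{4t}/(e^{4t}+d-1)$. For pure $\rho$ we have $T\ge1-\tr\rho\sigma$, which gives the claim.
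\end{proof}

\subsection{Gradient steps of the generator}\label{sec:gen}

Consider an ideal step of size $\eta\le1/100$. Let $\ket v=(A-\tr A\sigma)\ket\psi=2(p-P)\ket\psi$, whose length is $v\le1$. The step applies $\exp[\eta(\ket v\bra\psi-\ket\psi\bra v)]$ to $\ket\psi$. The result is proportional to $\ket\psi+\tilde\eta\ket v$, where $\tilde\eta=\tan(\eta v)/v$, or $\tilde\eta=\eta$ if $v=0$. Therefore
\begin{equation}\label{eq:step}
\sigma^+=\frac{(1-hP)\sigma(1-hP)}{\tr(1-hP)^2\sigma}=\frac{(1+h'Q)\sigma(1+h'Q)}{\tr(1+h'Q)^2\sigma},
\end{equation}
with $h=2\tilde\eta/(1+2\tilde\eta p)\in[\eta,3\eta]$ and $h'=h/(1-h)$.

A finite step can break the inequality $\rho\le x\sigma$. We measure the violation by the hockey-stick divergence $\tr(\rho-x\sigma)_+$ \cite{SW}, and we also follow a reverse inequality $y\sigma\le\rho$. The errors in the next lemma stay bounded as $x\to\infty$. This matters because $x$ starts out exponentially large in $n$.

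\begin{lemma}\label{lem:step}
Let $A$ be $\delta$-optimal with $\delta\le1$, and let $0<y<1<x$. Define
\begin{equation}\label{eq:xy}
x^+=x\tr(1-hP)^2\sigma,\qquad y^+=y\tr(1+h'Q)^2\sigma,\qquad g=\frac{hx}{x-1},\qquad g'=\frac{h'y}{1-y}.
\end{equation}
If $g,g'\le1$, then
\begin{align}
\tr(\rho-x^+\sigma^+)_+&\le\tr(\rho-x\sigma)_++ghp+3g\sqrt\delta,\label{eq:up}\\
\tr(y^+\sigma^+-\rho)_+&\le\tr(y\sigma-\rho)_++g'h'q+3g'\sqrt\delta.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
For Hermitian $R$, real numbers $u$ and $z\ne1$, and $c=uz/(1-z)$, expansion gives
\begin{equation}
z(1+uR)\sigma(1+uR)+(1-z)(1-cR)\sigma(1-cR)=\sigma+cu\,R\sigma R .
\end{equation}
Apply this with $(z,u,R)=(x,-h,P)$ and with $(y,h',Q)$. Writing $M=1-gP$ and $M'=1-g'Q$, we obtain
\begin{align}
\rho-x^+\sigma^+&=M(\rho-x\sigma)M+(\Delta-M\Delta M)+gh\,P\sigma P,\label{eq:id1}\\
y^+\sigma^+-\rho&=M'(y\sigma-\rho)M'+(M'\Delta M'-\Delta)+g'h'\,Q\sigma Q.\label{eq:id2}
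\end{align}
The function $X\mapsto\tr X_+$ is monotone and subadditive, and it does not increase under $X\mapsto MXM$ because $0\le M\le1$. Also $\tr P\sigma P\le p$. To prove \eqref{eq:up}, it remains to bound the middle term of \eqref{eq:id1}.

By the Cauchy--Schwarz inequality and \eqref{eq:opt},
\begin{equation}
\|\Delta_+-M\Delta_+M\|_1\le2g\|P\Delta_+\|_1\le2g\sqrt{\tr(P^2\Delta_+)\tr\Delta_+}\le2g\sqrt\delta .
\end{equation}
Next, $M=(1-g)1+gQ$, and the map $X\mapsto X\Delta_-X$ is operator convex on Hermitian operators. Hence $M\Delta_-M-\Delta_-\le gQ\Delta_-Q$, a positive operator of trace at most $g\delta$. Together these give $\tr(\Delta-M\Delta M)_+\le3g\sqrt\delta$. Exchanging $P$ with $Q$ and $\Delta$ with $-\Delta$ gives \eqref{eq:down} from \eqref{eq:id2}.
\end{proof}

\begin{theorem}\label{thm:steps}
Let $0<\varepsilon\le1$, let $\rho\le\kappa\sigma_0$ with $\kappa\ge2$, and put $L=\ln(4\kappa/\varepsilon)$. Suppose that the generator makes ideal steps of size $\eta\le\varepsilon/(100L)$. Suppose that each step uses a discriminator that is $\delta$-optimal for the current state, with $\delta\le\varepsilon^4/(180L)^2$. Then $T_k\le\varepsilon$ whenever $L/(2\eta)\le k\le L/\eta$.
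\end{theorem}

\begin{proof}
Fix such a $k$. Set $x_k=1+\varepsilon/4$ and $y_k=1-\varepsilon/4$, and define $x_j,y_j$ for $j<k$ by running \eqref{eq:xy} backward along the trajectory. Then $x_j\ge x_k$ and $0<y_j\le y_k$. So $g_j,g'_j\le15\eta/\varepsilon\le1$, and Lemma \ref{lem:step} applies at every step. In each of its two inequalities, the terms containing $\sqrt\delta$ sum to at most $45\eta k\sqrt\delta/\varepsilon\le\varepsilon/4$.

The other error terms telescope. From $x_j-x_{j+1}\ge x_jh_jp_j$ and $y_{j+1}-y_j\ge2y_jh'_jq_j$, together with $1-z\le-\ln z$, we get
\begin{equation}
g_jh_jp_j\le3\eta\ln\frac{x_j-1}{x_{j+1}-1},\qquad g'_jh'_jq_j\le3\eta\ln\frac{1-y_j}{1-y_{j+1}} .
\end{equation}
We have $x_0\le\frac54(1-3\eta)^{-2k}\le\frac54e^{7L}$. The two sums are therefore at most $3\eta\,[7L+\ln(5/\varepsilon)]\le24\eta L$ and $3\eta\ln(4/\varepsilon)$, and both are below $\varepsilon/4$.

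Moreover $T_k\le\tr(\rho-x_k\sigma_k)_++\varepsilon/4$ and $T_k\le\tr(y_k\sigma_k-\rho)_++\varepsilon/4$. Since $\tr(y_0\sigma_0-\rho)_+\le y_0$, we conclude that
\begin{equation}
T_k\le\tfrac34\varepsilon+\min\{\tr(\rho-x_0\sigma_0)_+,\;y_0\}.
\end{equation}
If $x_0\ge\kappa$, the first entry of the minimum vanishes. Otherwise we use that step $j$ multiplies $y/x$ by exactly $(1-h_j)^{-2}\ge e^{2\eta}$. As $y_k/x_k\le1$, this gives $y_0\le x_0e^{-2\eta k}\le\kappa e^{-L}=\varepsilon/4$.
\end{proof}

For $\kappa=d$, the discriminator needs an accuracy that is only inverse polynomial in $n$ and $1/\varepsilon$. The number of steps is also optimal for the given $\eta$, up to a constant factor, when $\varepsilon\le1/4$. Indeed, a step multiplies the condition number of $\sigma$ by at most $e^{7\eta}$. As in Theorem \ref{thm:flow}(b), a pure target and $\sigma_0=1/d$ then give $T_k\ge(d-1)/(d-1+e^{7\eta k})$ for all discriminators.

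\subsection{Gradient steps of the discriminator}\label{sec:disc}

Now fix the generator. Let $\tilde Z=D^\dagger ZD$. An ideal step of size $s/2$ changes $\tilde Z$ by $\frac s2[\tilde Z,[\tilde Z,H]]=s(H-\tilde ZH\tilde Z)$, up to a remainder of norm at most $2s^2$. Suppose that each actual update of $D$ is within $s^2/2$ of the ideal step in operator norm. Taking the expectation in $\ket{0^b}$ gives a closed equation,
\begin{equation}\label{eq:riccati}
A_{j+1}=A_j+s(\Delta-A_j\Delta A_j)+R_j,\qquad\|R_j\|\le3s^2 .
\end{equation}
In this subsection the index on $A$ counts steps. Equation \eqref{eq:riccati} is a discretized Riccati equation, and we linearize it by the classical device of passing to an inverse (see, e.g., \cite{HM} for such flows). No spectral gap is needed.

\begin{lemma}\label{lem:disc}
Let $\Delta$ be a difference of two states of dimension $d'$, and let $0<\delta'\le1$. Put $J=\lceil2\cdot10^5d'^2/\delta'^3\rceil$ and $s=4d'/(\delta'J)$. If Hermitian contractions $A_j$ satisfy \eqref{eq:riccati} and $\|A_0\|\le1/2$, then $A_J$ is $\delta'$-optimal.
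\end{lemma}

\begin{proof}
Let $A_\star$ be the sign of $\Delta$, taken to be $1$ on its kernel. Put $C_j=(A_\star+A_j)^{-1}$ and $F_j=C_j-A_\star/2$. Then $\|C_0\|\le2$ and $\|F_0\|\le5/2$. Substituting $A_j=C_j^{-1}-A_\star$ gives
\begin{equation}\label{eq:lin}
C_j(\Delta-A_j\Delta A_j)C_j=\{|\Delta|,F_j\},\qquad A_\star-A_j=2(A_\star+A_j)F_jA_\star .
\end{equation}

Assume that $\|C_j\|\le4$. The increment $Y=A_{j+1}-A_j$ has norm at most $3s\le1/8$. So $C_{j+1}$ exists, has norm at most $8$, and equals $C_j-C_jYC_j+C_jYC_jYC_{j+1}$. With the contraction $E=1-s|\Delta|$, the first identity in \eqref{eq:lin} yields
\begin{equation}
\|F_{j+1}-EF_jE\|\le(1152+48+5)s^2\le1250s^2 .
\end{equation}
The three contributions come from the term quadratic in $Y$, from $R_j$, and from $s^2|\Delta|F_j|\Delta|$. Since $1250Js^2\le1$, induction gives $\|F_j\|\le7/2$ and $\|C_j\|\le4$ for all $j\le J$. It also gives $\|F_J-E^JF_0E^J\|\le1250Js^2$.

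We have $\|E^J|\Delta|\|\le\max_{z\ge0}ze^{-sJz}=1/(esJ)$ and $\|\Delta\|_1\le2$. The second identity in \eqref{eq:lin} now gives
\begin{equation}
\tfrac12\tr(A_\star-A_J)\Delta\le2\bigl\|F_J|\Delta|\bigr\|_1\le\frac{2d'}{sJ}+5000Js^2\le\delta' .
\end{equation}
\end{proof}

\subsubsection{The role of the restart}

Without restarts, the small-step limit couples \eqref{eq:flow} to $\dot A=\chi(\Delta-A\Delta A)$, where $\chi>0$ is the relative speed of the discriminator. Take one qubit with $\rho=(1+zZ)/2$ and $0<|z|<1$, and write $\sigma=(1+uZ)/2$ and $A=aZ$. Then
\begin{equation}
\dot u=2a(1-u^2),\qquad\dot a=\tfrac\chi2(z-u)(1-a^2).
\end{equation}
The quantity $S(\rho\|\sigma)-\frac2\chi\ln(1-a^2)$, with natural logarithms, is conserved. It diverges at the boundary of the square $|u|,|a|<1$, and the only rest point inside is its minimum $(z,0)$. The orbit from $u=a=0$ is thus periodic for every $\chi$. This is the kind of cycle reported in \cite{Braccia}, and a faster discriminator alone does not remove it.

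\subsection{The layered ansatz}\label{sec:ansatz}

Consider $\tau$ layers on $\nu\ge2$ qubits. Put $\cD=2^\nu$ and $\cM=\cD^2-1$. A layer has $w=3\nu-1\le2\cD$ gates, and there are $N=w\tau$ angles. We write $U=U_N\cdots U_1$ with $U_j=e^{-i\theta_jS_j/2}$, where $S_j$ is a Pauli string. Pauli strings are orthonormal for $\langle X,Y\rangle=\tr(X^\dagger Y)/\cD$. The associated norm is at most the operator norm and at least $\cD^{-1/2}$ times it.

\subsubsection{Random initial angles}

We use the standard description of second moments by a Markov chain on Pauli strings \cite{HL}.

\begin{lemma}\label{lem:mix}
Let the angles be independent and uniform, and let $S,S'$ be Pauli strings other than the identity.

(a) If $U'$ is a product of $k$ consecutive gates, then
\begin{equation}
\bigl|\E\langle S',U'SU'^\dagger\rangle^2-1/\cM\bigr|\le(1-\cD^{-8})^{\lfloor k/w\rfloor/2}.
\end{equation}

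(b) If $\tau\ge\cD^{10}$, then $\E|\bra eU^\dagger SU\ket{e'}|^2\le4/\cD$ for all computational basis states $\ket e,\ket{e'}$.
\end{lemma}

\begin{proof}
(a) Conjugation by $U_j$ fixes the coefficients of the strings that commute with $S_j$. The other strings form pairs related by multiplication with $S_j$, and the two coefficients of a pair are rotated by $\theta_j$. The vector of expected squared coefficients is therefore multiplied by the orthogonal projection $\pi_j$ on $\mathbb R^{\cM}$ that averages each pair.

The pairs of all gates form a connected graph. The one-qubit gates connect the three nonidentity letters on a site, and the $ZZ$ gates connect $XI$ to $YZ$ and $IX$ to $ZY$. So every nonidentity string is connected to $X^{\otimes\nu}$.

Any $w$ consecutive gates contain each generator once. Number them $1,\dots,w$. For a vector $\phi_0$ with zero sum, let $\phi_j=\pi_j\phi_{j-1}$ and
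\begin{equation}
\gamma=|\phi_0|^2-|\phi_w|^2=\sum_j|\phi_j-\phi_{j-1}|^2 .
\end{equation}
Since $\phi_j$ lies in the range of $\pi_j$, we have $|\phi_0-\pi_j\phi_0|\le|\phi_0-\phi_j|\le\sqrt{w\gamma}$. Hence $\phi_0$ changes by at most $\sqrt{2w\gamma}$ along an edge. By connectedness and the zero sum, its entries are at most $\cM\sqrt{2w\gamma}$ in size. Thus $|\phi_0|^2\le2w\cM^3\gamma\le\cD^8\gamma$. Apply this contraction repeatedly to the indicator vector of $S$ minus the uniform distribution.

(b) By (a), each Pauli coefficient of $U^\dagger SU$ has second moment at most $4/\cD^2$. Adding $\pi$ to $\theta_j$ inserts $S_j$ up to a phase, and moving it through the earlier gates only changes signs of angles. So the law of $U$, up to phase, is invariant under right multiplication by any Pauli string. Distinct coefficients are therefore uncorrelated. Exactly $\cD$ strings have a nonzero matrix element between $\ket e$ and $\ket{e'}$, each of modulus one.
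\end{proof}

\subsubsection{Sampled gradients}

The circuit as a whole moves far during training. We divide it into blocks, each long enough to sample all directions evenly and short enough to move very little.

\begin{lemma}\label{lem:track}
Let $\tau=B\ell$ for positive integers $B,\ell$, let $\zeta>0$, and put $\chi=4\cM\zeta/(N\cD)$. Start from independent uniform angles and make at most $J$ updates $\theta_j\mapsto\theta_j+\chi\hat f_j$. At each update, $f$ is an average of functions \eqref{eq:f} and may depend arbitrarily on the past. Given the past, the $\hat f_j\in[-2,2]$ are independent with means $\partial f/\partial\theta_j$. Then every update $U\mapsto U^+$ satisfies
\begin{equation}\label{eq:track}
\E\|U^+-Ue^{\zeta\Omega}\|\le\frac{48\cD^4\zeta^2J}{B}+\frac{8\cD^7\zeta}{\sqrt\ell},
\end{equation}
where the expectation includes the initial angles.
\end{lemma}

\begin{proof}
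Let $\tilde S_j=(U_{j-1}\cdots U_1)^\dagger S_j(U_{j-1}\cdots U_1)$. Then
\begin{equation}\label{eq:exact}
\frac{\partial f}{\partial\theta_j}=\frac{i\cD}2\langle\tilde S_j,\Omega\rangle,\qquad
U^+=U\,e^{-i\chi\hat f_N\tilde S_N/2}\cdots e^{-i\chi\hat f_1\tilde S_1/2}.
\end{equation}
Divide the circuit into $B$ blocks of $\ell$ layers, and put $\mu=w\ell\chi\le4\cD\zeta/B$. For block $r$, define a map on traceless operators by
\begin{equation}
\cK_r(X)=\frac1{w\ell}\sum_{j\in r}\langle\tilde S_j,X\rangle\tilde S_j .
\end{equation}
Let $\alpha_r$ be the Hilbert--Schmidt norm of the map $\cK_r-\mathrm{id}/\cM$. Then
\begin{equation}
\alpha_r^2=\frac1{(w\ell)^2}\sum_{j,k\in r}\Bigl(\langle\tilde S_j,\tilde S_k\rangle^2-\frac1\cM\Bigr).
\end{equation}
At the initial angles, Lemma \ref{lem:mix}(a) and a geometric sum give $\E\alpha_r^2\le4\cD^8/\ell$.

Earlier blocks conjugate all $\tilde S_j$ of block $r$ by one common unitary, so we may omit them when computing $\alpha_r$. During training each gate moves by at most $\chi J$ in norm. Each $\tilde S_j$, with earlier blocks omitted, then moves by at most $2J\mu$, and $\alpha_r$ moves by at most $4J\mu$. At every update, therefore,
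\begin{equation}\label{eq:alpha}
\E\alpha_r\le2\cD^4/\sqrt\ell+16\cD\zeta J/B .
\end{equation}

Let $X_r=-\frac{i\chi}2\sum_{j\in r}\hat f_j\tilde S_j$. By Taylor's theorem, the product of the exponentials of block $r$ in \eqref{eq:exact} is within $\mu^2/2$ of $1+X_r$. Likewise $e^{\zeta\Omega/B}$ is within $2\zeta^2/B^2$ of $1+\zeta\Omega/B$. Comparing the two products of $B$ unitaries factor by factor,
\begin{equation}
\|U^+-Ue^{\zeta\Omega}\|\le16\cD^2\zeta^2/B+\sum_r\|X_r-\zeta\Omega/B\| .
\end{equation}
Given the past, the mean of $X_r$ is $(\cM\zeta/B)\cK_r(\Omega)$. It differs from $\zeta\Omega/B$ by at most $2\cM\sqrt\cD\,\zeta\alpha_r/B\le2\cD^3\zeta\alpha_r/B$ in operator norm. By independence, the expected operator-norm distance of $X_r$ from its mean is at most $\chi\sqrt{\cD w\ell}\le4\cD^{3/2}\zeta/(B\sqrt\ell)$. Summing over $r$ and using \eqref{eq:alpha} proves \eqref{eq:track}.
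\end{proof}

\subsection{Using sampled gradients to train both circuits}\label{sec:proof}

We now prove Theorem \ref{thm:main}. The remaining difficulty is that all labels share one generator. We show that they occupy nearly orthogonal parts of the bath and so train almost independently.

\emph{Parameters.} Put
\begin{equation}
L=\ln\frac{8d}\varepsilon,\qquad\eta=\frac\varepsilon{200L},\qquad\delta=\frac{\varepsilon^4}{(720L)^2},\qquad\xi=\frac{\delta e^{-2L}}{16}.
\end{equation}
Then $K=\lceil L/(2\eta)\rceil\le L/\eta$, and $L,\eta,\delta$ are admissible in Theorem \ref{thm:steps} for $\kappa=d$ and accuracy $\varepsilon/2$. Take $J$ and $s$ from Lemma \ref{lem:disc} with $d'=\Lambda d$ and $\delta'=\delta/(2\Lambda)$. Let $b$ and $m$ be the least integers with
\begin{equation}
2^b\ge48\Lambda d/\beta,\qquad2^m\ge d\,\bigl(6\Lambda/(\beta\xi)\bigr)^2 .
\end{equation}
Use the learning rates of Lemma \ref{lem:track}, with $\zeta=s/2$ for $D$ and $\zeta=\Lambda\eta$ for $G$. The rates that multiply $\nabla V$ are four times these.

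Call an update \emph{accurate} if its distance from the ideal step is at most $s^2/2$ for $D$, or at most $\xi/(K\sqrt\Lambda)$ for $G$. The discriminator is never more than $J$ updates from its initial angles, and the generator never more than $K$. For each circuit, choose $B$ and $\ell\ge\cD^{10}$ so that the right side of \eqref{eq:track} is at most $\beta/(3K(J+1))$ times its tolerance. Values polynomial in $d,\Lambda,1/\varepsilon,1/\beta$ suffice, since the dimensions of both circuits are polynomial in these quantities. By Markov's inequality and a union bound, all $K(J+1)$ updates are accurate except with probability $\beta/3$.

\emph{The initial discriminator.} The initial $A$ has $(\Lambda d)^2$ matrix elements, so Lemma \ref{lem:mix}(b) gives $\E\|A\|_2^2\le4\Lambda d/2^b$. Hence $\|A\|\le1/2$ except with probability $\beta/3$.

\emph{The initial generator.} Arrange the amplitudes of $\ket{\psi_\lambda}$ in a $d\times2^m$ matrix. Stack these into a $\Lambda d\times2^m$ matrix $X$, and let $\Gamma=XX^\dagger$. The block $(\lambda,\lambda')$ of $\Gamma$ is $\frac1d\sum_S\bra{\psi_{\lambda'}}S\ket{\psi_\lambda}S$, summed over Pauli strings on the output. The identity string contributes $\delta_{\lambda\lambda'}/d$, and Lemma \ref{lem:mix}(b) gives $\E\|\Gamma-1/d\|_2^2\le4\Lambda^2/2^m$.

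Since $2^m\ge\Lambda d$, we can write $X=\Gamma^{1/2}Y$ with $YY^\dagger=1$. Then
\begin{equation}
\E\|X-Y/\sqrt d\|_2\le\sqrt d\;\E\|\Gamma-1/d\|_2\le2\Lambda\sqrt{d/2^m}\le\beta\xi/3 .
\end{equation}
So $\|X-Y/\sqrt d\|_2\le\xi$ except with probability $\beta/3$. The blocks of $Y/\sqrt d$ define unit vectors $\ket{\varphi_\lambda}$ with output marginals $1/d$. They satisfy
\begin{equation}\label{eq:orth}
\bra{\varphi_{\lambda'}}C\otimes1\ket{\varphi_\lambda}=0\qquad\text{for all }\lambda\ne\lambda'\text{ and all operators }C\text{ on the output.}
\end{equation}
From now on we assume that none of the three failures occurs.

\emph{The trained discriminators.} By Lemma \ref{lem:disc}, the discriminator of every round is $\delta/(2\Lambda)$-optimal. Its gap $\frac12\|\Delta\|_1-\frac12\tr A\Delta$ is the average of the nonnegative gaps of the separate labels. So each $A_\lambda$ is $\delta/2$-optimal for $\rho_\lambda-\sigma_\lambda$.

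\emph{Separating the labels.} Let $\Psi$ be the isometry with columns $\ket{\psi_\lambda}$, and let $\hat\Psi$ have columns $A_\lambda\ket{\psi_\lambda}$. The ideal generator step is
\begin{equation}\label{eq:joint}
\Psi\mapsto e^{\eta\Xi(\Psi)}\Psi,\qquad
\Xi(\Psi)=\sum_\lambda\bigl[A_\lambda,\ket{\psi_\lambda}\bra{\psi_\lambda}\bigr]=\hat\Psi\Psi^\dagger-\Psi\hat\Psi^\dagger .
\end{equation}
Let $\Phi$ have columns $\ket{\varphi_\lambda}$. Evolve it exactly by \eqref{eq:joint}, using in each round the operators $A_\lambda$ of the actual run. By \eqref{eq:orth}, the summands of $\Xi(\Phi)$ act on the mutually orthogonal subspaces spanned by $\ket{\varphi_\lambda}$ and $A_\lambda\ket{\varphi_\lambda}$. Each column therefore makes the single-label step \eqref{eq:step}. That step multiplies it by an operator on the output, so \eqref{eq:orth} persists.

Let $\omega_k=\|\Psi-\Phi\|_2$ after $k$ rounds, so that $\omega_0\le\xi$. We have $\|\Psi\|=1$, and $\|\hat\Phi\|\le1$ because its columns are orthogonal. The decomposition
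\begin{equation}
\hat\Psi\Psi^\dagger-\hat\Phi\Phi^\dagger=(\hat\Psi-\hat\Phi)\Psi^\dagger+\hat\Phi(\Psi-\Phi)^\dagger
\end{equation}
then gives $\|\Xi(\Psi)-\Xi(\Phi)\|_2\le4\omega_k$. Since the updates are accurate, $\omega_{k+1}\le(1+4\eta)\omega_k+\xi/K$. For all $k\le K$, it follows that
\begin{equation}
\omega_k\le2\xi e^{4\eta K}\le4\xi e^{2L}=\delta/4 .
\end{equation}

The marginal $\tilde\sigma_\lambda$ of $\ket{\varphi_\lambda}$ thus always satisfies $\|\tilde\sigma_\lambda-\sigma_\lambda\|_1\le\delta/2$. Hence every $A_\lambda$ is $\delta$-optimal for $\rho_\lambda-\tilde\sigma_\lambda$. The states $\tilde\sigma_\lambda$ start at $1/d$, so Theorem \ref{thm:steps} gives $\frac12\|\rho_\lambda-\tilde\sigma_\lambda\|_1\le\varepsilon/2$ after $K$ rounds. Therefore $\frac12\|\rho_\lambda-\sigma_\lambda\|_1\le\varepsilon/2+\delta/4\le\varepsilon$ for every label. This proves Theorem \ref{thm:main}. \qed

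\section{Conclusion}

We have shown that the QuGAN of \cite{DDK}, with a restarted discriminator and sufficiently large circuits, learns arbitrary labeled mixed states from sampled gradients. The guarantee holds for the last iterate. The number of generator updates is quadratic in the number of qubits and does not depend on the spectra of the data or on the number of labels. In the continuous limit we found the exact worst-case learning curve, and the Helstrom discriminator attains it.

The result has limits. It assumes noiseless gates. The polynomials that bound the depth and the number of discriminator steps have high degree, and we have not optimized them. Barren plateaus \cite{McClean} are still present and are paid for in the number of angles and shots. We also do not know whether a step larger than $\varepsilon/L$ is always safe, which would reduce the number of rounds. Theorems \ref{thm:flow} and \ref{thm:steps} do not depend on the ansatz, so they apply to any smaller circuits that can carry out the same steps on structured data.

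\begin{thebibliography}{99}
\bibitem{Goodfellow} I. Goodfellow \emph{et al.}, Generative adversarial nets, Adv. Neural Inf. Process. Syst. \textbf{27} (2014).
\bibitem{DDK} P.-L. Dallaire-Demers and N. Killoran, Quantum generative adversarial networks, Phys. Rev. A \textbf{98}, 012324 (2018).
\bibitem{LW} S. Lloyd and C. Weedbrook, Quantum generative adversarial learning, Phys. Rev. Lett. \textbf{121}, 040502 (2018).
\bibitem{Benedetti} M. Benedetti, E. Grant, L. Wossnig, and S. Severini, Adversarial quantum circuit learning for pure state approximation, arXiv:1806.00463.
\bibitem{Braccia} P. Braccia, F. Caruso, and L. Banchi, How to enhance quantum generative adversarial learning of noisy information, New J. Phys. \textbf{23}, 053024 (2021).
\bibitem{Niu} M. Y. Niu \emph{et al.}, Entangling quantum generative adversarial networks, arXiv:2105.00080.
\bibitem{Chakrabarti} S. Chakrabarti, Y. Huang, T. Li, S. Feizi, and X. Wu, Quantum Wasserstein generative adversarial networks, Adv. Neural Inf. Process. Syst. \textbf{32} (2019).
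\bibitem{Kiani} B. T. Kiani, G. De Palma, M. Marvian, Z.-W. Liu, and S. Lloyd, Learning quantum data with the quantum earth mover's distance, Quantum Sci. Technol. \textbf{7}, 045002 (2022).
\bibitem{Du} Y. Du, M.-H. Hsieh, and D. Tao, Efficient online quantum generative adversarial learning algorithms with applications, arXiv:1904.09602.
\bibitem{Vasconcelos} F. Vasconcelos, E.-V. Vlatakis-Gkaragkounis, P. Mertikopoulos, G. Piliouras, and M. I. Jordan, A quadratic speedup in finding Nash equilibria of quantum zero-sum games, arXiv:2311.10859.
\bibitem{Su} Y. Su, E.-V. Vlatakis-Gkaragkounis, and P. Xiong, Average- and last-iterate lower bounds for optimistic matrix mirror-prox in quantum zero-sum games, arXiv:2609.38835.
\bibitem{Do} D. T. Do, M. Aldridge, and D. T. Nguyen, Projected variational quantum extragradient for zero-sum games, arXiv:2604.16466.
\bibitem{Flokas} L. Flokas, E.-V. Vlatakis-Gkaragkounis, and G. Piliouras, Solving min-max optimization with hidden structure via gradient descent ascent, arXiv:2101.05248.
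\bibitem{Patel} D. Patel and E.-V. Vlatakis-Gkaragkounis, Solving neural min-max games: the role of architecture, initialization and dynamics, arXiv:2512.00389.
\bibitem{Raj} N. Raj, R. Sangle, A. Singh, and K. K. Sabapathy, Quantum generative adversarial autoencoders, arXiv:2509.16186, Appendix E.
\bibitem{You} X. You, S. Chakrabarti, and X. Wu, A convergence theory for over-parameterized variational quantum eigensolvers, arXiv:2205.12481.
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{Haah} J. Haah, A. W. Harrow, Z. Ji, X. Wu, and N. Yu, Sample-optimal tomography of quantum states, IEEE Trans. Inf. Theory \textbf{63}, 5628 (2017).
\bibitem{Brockett} R. W. Brockett, Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems, Linear Algebra Appl. \textbf{146}, 79 (1991).
\bibitem{WK} R. Wiersema and N. Killoran, Optimizing quantum circuits with Riemannian gradient flow, arXiv:2202.06976.
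\bibitem{Datta} N. Datta, Min- and max-relative entropies and a new entanglement monotone, IEEE Trans. Inf. Theory \textbf{55}, 2816 (2009).
\bibitem{Filippov} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides} (Kluwer, 1988).
\bibitem{SW} N. Sharma and N. A. Warsi, On the strong converses for the quantum channel capacity theorems, arXiv:1205.1712.
\bibitem{HM} U. Helmke and J. B. Moore, \emph{Optimization and Dynamical Systems} (Springer, 1994).
\bibitem{HL} A. W. Harrow and R. A. Low, Random quantum circuits are approximate 2-designs, Commun. Math. Phys. \textbf{291}, 257 (2009).
\bibitem{McClean} J. R. McClean, S. Boixo, V. N. Smelyanskiy, R. Babbush, and H. Neven, Barren plateaus in quantum neural network training landscapes, Nat. Commun. \textbf{9}, 4812 (2018).
\end{thebibliography}

\end{document}
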